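\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[margin=1.18in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{unnumberedtheorem}{Theorem}
\newtheorem*{unnumbereddefinition}{Definition}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{const}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
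\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\bF}{\mathbb F}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bS}{\mathbb S}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Mod}{\mathrm{Mod}}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Sq}{Sq}
\newcommand{\fcolim}{\mathop{\textnormal{``colim''}}\nolimits}

\title{Limits that commute with colimits in every higher category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a presentably symmetric monoidal $\infty$-category $\cV$, we characterize the pairs of weights $U,W$ such that $U$-limits commute with $W$-colimits in every bicomplete $\cV$-enriched $\infty$-category. We deduce a complete list of these pairs for $(\infty,n)$-categories, and a criterion for stable $\infty$-categories that holds for weights of any size. We also show that, if $W$-limits commute with $W$-colimits in a given bicomplete enriched $\infty$-category, then they commute there with all colimits.
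\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Commutation of limits and colimits in the literature}
A diagram $X$ of two variables comes with an interchange map $\colim\lim X\to\lim\colim X$, and many arguments rest on knowing that this map is invertible. Some results of this kind depend on particular features of the category in which $X$ takes values:
\begin{itemize}[leftmargin=*]
\item[\guillemotright] In sets and in spaces, filtered colimits commute with finite limits, and sifted colimits commute with finite products; see \cite[\S5.3.3, \S5.5.8]{HTT}.
\item[\guillemotright] In sets, fixed points for a group $G$ commute with orbits for a group $H$ exactly when no non-trivial quotient of $G$ is isomorphic to a subquotient of $H$ \cite{BJLS}. General pairs of shapes in sets were studied by Foltz \cite{Foltz}.
\item[\guillemotright] In spectra, L\"uck--Reich--Varisco \cite{LRV} give conditions under which homotopy limits commute with smash products.
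\end{itemize}
Other results hold as soon as the category carries a suitable enrichment:
\begin{itemize}[leftmargin=*]
\item[\guillemotright] The splitting of an idempotent commutes with all limits in every $\infty$-category.
\item[\guillemotright] Finite sums commute with all limits in every additive category, and so do finite colimits in every stable $\infty$-category.
\item[\guillemotright] Colimits over $\pi$-finite spaces commute with all limits in the higher semiadditive $\infty$-categories of Hopkins--Lurie \cite{HL}.
\end{itemize}
Results of the second kind remain valid in opposite categories and in categories of pro-objects or of sheaves, where one cannot always argue with elements. The purpose of this paper is to determine all of them.

\subsection*{Commutation in terms of weights}
We work with weighted limits and colimits in $\infty$-categories enriched in a presentably symmetric monoidal $\infty$-category $\cV$, which we call $\cV$-categories. Suitable choices of $\cV$ give ordinary, additive, stable, and $(\infty,n)$-categories.

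\begin{unnumbereddefinition}
Two weights $U$ and $W$ \emph{commute universally} if $U$-limits commute with $W$-colimits in every bicomplete $\cV$-category.
\end{unnumbereddefinition}

The weights that commute with \emph{all} other weights are understood. Recall that a weight is \emph{absolute} if its colimits are preserved by every $\cV$-functor. For an ordinary base $\cV$ these weights were characterized by Street \cite{Street}, and Kelly--Schmitt \cite{KellySchmitt} related them to commutation.

\begin{unnumberedtheorem}[Street, Kelly--Schmitt]
A weight $W$ is absolute if and only if $W$-limits commute with all colimits in $\cV$, if and only if $W$-colimits commute with all limits in $\cV$.
\end{unnumberedtheorem}

For a \emph{pair} of weights, the base alone cannot decide the question. Indeed, finite limits commute with filtered colimits in sets, but not in the opposite category. Neither is it necessary for one of the two weights to be absolute: fixed points and orbits for finite groups of coprime orders commute in every bicomplete additive category. To our knowledge, no characterization of the universally commuting pairs has been given, even for an ordinary base.

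A second question arises if the category is fixed and the two weights agree. It originates in the following result from \cite{GS}.

\begin{unnumberedtheorem}[Groth--Shulman]
In a derivator, homotopy finite colimits commute with homotopy finite limits if and only if they commute with all limits. This happens exactly when the derivator is stable.
\end{unnumberedtheorem}

Groth--Shulman go on to define stability relative to any class of shapes, by asking that the colimits of these shapes commute with all limits, and they give several equivalent conditions. A reduction to commutation with limits of the same class appears there for pointed, semiadditive, and stable derivators, each time by means of a specially chosen diagram. It is not among their conditions for a general class, and one may ask whether it always holds.

\subsection*{Overview of the results}
We answer both questions for enriched $\infty$-categories. Let $U\colon I\to\cV$ and $W\colon J\to\cV$ be weights. We write $U*-$ for the $U$-weighted colimit, $y^i$ for a representable weight, and $\boxtimes$ for the external tensor product, and we set $H(P,Q)=\Hom(U\boxtimes W,P\boxtimes Q)$. The general criterion is Theorem~\ref{thm:general}:

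\begin{thmalph}\label{A}
The weights $U$ and $W$ commute universally if and only if $U$-limits commute with $W$-colimits in $\cV$ and in $\cV^{\op}$, and the following square is a pushout in $\cV$.
\[
\begin{tikzcd}
W*_jU*_iH(y^i,y^j)\ar[r]\ar[d]&U*_iH(y^i,W)\ar[d]\\
W*_jH(U,y^j)\ar[r]&H(U,W)
\end{tikzcd}
\]
\end{thmalph}

For $(\infty,n)$-categories, this leads to the complete list of Theorem~\ref{thm:infn}. Here a weight $W$ is \emph{contractible} if the $W$-colimit of the terminal diagram in $\Cat_{(\infty,n-1)}$ is terminal.

\begin{thmalph}\label{B}
Let $n\geq1$. Then $U$-limits commute with $W$-colimits in every bicomplete $(\infty,n)$-category if and only if one of the two weights is a retract of a representable, or one of them is empty and the other is contractible.
\end{thmalph}

In the stable context there are many more pairs, and the three conditions of Theorem~\ref{A} can be replaced by a single one. We associate with $U$ its \emph{tail} $\partial U$, the ind-object formed by the cofibers $U/Q$ of all maps $Q\to U$ with $Q$ compact. The following is Theorem~\ref{thm:stable}.

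\begin{thmalph}\label{C}
Let $\cV=\Mod_R$ for a commutative ring spectrum $R$. Two weights $U$ and $W$ commute universally if and only if $\partial U\boxtimes\partial W\simeq0$.
\end{thmalph}

We evaluate this condition in \S\ref{sec:explicit}. Over a field it forces one of the weights to be compact. For countable weights, though not in general, it can be tested in $\Mod_R$ alone. In particular, a commutation between countable shapes that holds in spectra holds in every bicomplete stable $\infty$-category.

Finally, Theorem~\ref{thm:self} settles the second question, for all weights and all bases.

\begin{thmalph}\label{D}
In a bicomplete $\cV$-category, $W$-limits commute with $W$-colimits if and only if $W$-limits commute with all weighted colimits, if and only if $W$-colimits commute with all weighted limits.
\end{thmalph}

We do not classify the pairs of shapes that commute in the single category of sets, which is the problem raised in \cite{BJLS}.

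Several ingredients have earlier relatives. Pushout conditions that mix limits and colimits occur in Joyal's categorical form of Whitman's condition for free lattices \cite{Joyal}, although we do not use his description of free bicompletions. The ind-object $\partial U$ is the one that represents $U$ in the Calkin category, as in Efimov's work \cite{Efimov}. Theorem~\ref{D} is proved by building a second adjunction out of an invertible exchange map, an idea familiar from the theory of Kac--Moody $2$-categories \cite{Brundan}.

\section{Universal commutation in enriched \texorpdfstring{$\infty$}{infinity}-categories}

We fix our conventions in \S\ref{sec:conv}, prove the general criterion in \S\ref{sec:general}, and apply it to $(\infty,n)$-categories and to additive categories in \S\ref{sec:infn}.

\subsection{Weighted limits and the interchange map}\label{sec:conv}

Throughout, $\cV$ is a presentably symmetric monoidal $\infty$-category with unit $\one$, and a \emph{$\cV$-category} is a $\cV$-enriched $\infty$-category \cite{GH}. Its hom objects are denoted by $\Hom$, and mapping spaces by $\Map$.

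\begin{notn}
A \emph{weight} is a $\cV$-functor $U\colon I\to\cV$ with $I$ small. We write $\{U,Y\}$ for the $U$-weighted limit of $Y\colon I\to\cC$, and $U*Y$ or $U*_iY(i)$ for the $U$-weighted colimit of $Y\colon I^{\op}\to\cC$. A $\cV$-category is \emph{bicomplete} if it has all of these. We set $y^i=I(i,-)$, so that $U*y\simeq U$, and $(U\boxtimes W)(i,j)=U(i)\otimes W(j)$.
\end{notn}

We use the standard calculus of weighted (co)limits, developed for $\cV$-categories in \cite{Hinich1,Hinich2,Heine}, and in particular the following facts.
\begin{enumerate}[leftmargin=*,label=(W\arabic*)]
\item If $\cC$ is bicomplete, then so is the functor $\cV$-category $\cC^I$, and its weighted (co)limits are computed pointwise.
\item The enriched Yoneda lemma holds, and Yoneda embeddings preserve weighted limits. The functor $y\colon I^{\op}\to\cV^I$ is a free cocompletion: for cocomplete $\cC$, the assignment $Y\mapsto(-)*Y$ identifies $\cV$-functors $I^{\op}\to\cC$ with cocontinuous $\cV$-functors $\cV^I\to\cC$.
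\item As presentable $\cV$-modules, $\cV^I\otimes_\cV\cV^J\simeq\cV^{I\otimes J}$, and the pairing $(Y,U)\mapsto U*Y$ exhibits $\cV^{I^{\op}}$ as the dual of $\cV^I$.
\end{enumerate}

\begin{notn}
A $\cV$-functor $F$ between bicomplete $\cV$-categories has comparison maps
\[\sigma_F\colon W*FY\to F(W*Y)\qquad\text{and}\qquad\pi_F\colon F\{U,Y\}\to\{U,FY\}.\]
They are natural in $F$, in $Y$, and in the weight, and they are compatible with composition of $\cV$-functors.
\end{notn}

From now on, $U\colon I\to\cV$ and $W\colon J\to\cV$ are weights.

\begin{defn}
Given a diagram $X\colon I\otimes J^{\op}\to\cC$ in a bicomplete $\cV$-category, the \emph{interchange map}
\[\theta_X\colon W*\{U,X\}\longrightarrow\{U,W*X\}\]
is the map $\sigma_{\{U,-\}}$, or equivalently the map $\pi_{W*-}$. We say that \emph{$U$-limits commute with $W$-colimits in $\cC$} if $\theta_X$ is an equivalence for all $X$, and that $U$ and $W$ \emph{commute universally} if this holds for every bicomplete $\cC$.
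\end{defn}

\begin{rmk}\label{rmk:dual}
Read in $\cC^{\op}$, the map $\theta_X$ is the interchange map for $W$-limits and $U$-colimits. So $U$-limits commute with $W$-colimits in $\cC$ if and only if $W$-limits commute with $U$-colimits in $\cC^{\op}$, and universal commutation is a symmetric relation.
\end{rmk}

\begin{rmk}
A small $\infty$-category $I$ generates a free $\cV$-category, which carries the constant weight at $\one$. The corresponding weighted limits are limits over $I$, and the weighted colimits are colimits over $I^{\op}$.
\end{rmk}

\subsection{The general criterion}\label{sec:general}

The proof compares two squares. The first depends only on the weights.

\begin{defn}
Let $H(P,Q)=\Hom_{\cV^{I\otimes J}}(U\boxtimes W,P\boxtimes Q)$. The comparison maps $\sigma$ in the two variables of $H$ form the \emph{assembly square} of $U$ and $W$:
\begin{equation}\label{eq:assembly}
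\begin{tikzcd}
W*_jU*_iH(y^i,y^j)\ar[r]\ar[d]&U*_iH(y^i,W)\ar[d]\\
W*_jH(U,y^j)\ar[r]&H(U,W).
\end{tikzcd}
\end{equation}
Exchanging $U$ and $W$ transposes this square.
\end{defn}

The second square measures how a functor fails to preserve both a limit and a colimit.

\begin{const}
Let $F\colon\cA\to\cB$ be a $\cV$-functor between bicomplete $\cV$-categories, and let $X\colon I\otimes J^{\op}\to\cA$. The map $\pi_F\colon F\{U,-\}\to\{U,F-\}$ is a transformation of $\cV$-functors $\cA^I\to\cB$. By naturality of $\sigma$ it gives a square
\[
\begin{tikzcd}
W*F\{U,X\}\ar[r,"\sigma"]\ar[d,"W*\pi_F"']&F\{U,W*X\}\ar[d,"\pi_F"]\\
W*\{U,FX\}\ar[r,"\sigma"']&\{U,F(W*X)\},
\end{tikzcd}
\]
which we denote by $\Sq(F,X)$. It is natural in $F$. If $r$ preserves weighted limits and colimits, then $\Sq(Fr,X)\simeq\Sq(F,rX)$.
\end{const}

\begin{notn}
Let $X_0\colon I\otimes J^{\op}\to\cV^{I^{\op}\otimes J}$ be the Yoneda embedding, so that $X_0(i,j)=I(-,i)\boxtimes y^j$. Let $F_0\colon\cV^{I^{\op}\otimes J}\to\cV$ be given by $F_0(Z)=U*_i\{W,Z(i,-)\}$.
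\end{notn}

The next two lemmas are proved in \S\ref{sec:auxsquares}.

\begin{lem}\label{lem:comma}
If $U$ and $W$ commute universally, then $\Sq(F,X)$ is a pushout for every bicomplete $\cA$, every $\cV$-functor $F\colon\cA\to\cV$, and every $X\colon I\otimes J^{\op}\to\cA$.
\end{lem}

\begin{lem}\label{lem:identify}
If $W$-limits commute with $U$-colimits in $\cV$, then $\Sq(F_0,X_0)$ is equivalent to the assembly square.
\end{lem}

Granting them, we obtain the criterion.

\begin{thm}\label{thm:general}
The weights $U$ and $W$ commute universally if and only if
\begin{enumerate}[leftmargin=*]
\item $U$-limits commute with $W$-colimits in $\cV$ and in $\cV^{\op}$, and
\item the assembly square \eqref{eq:assembly} is a pushout.
\end{enumerate}
\end{thm}

\begin{proof}
Universal commutation implies (1), and then (2) by Remark~\ref{rmk:dual} and Lemmas~\ref{lem:comma} and~\ref{lem:identify}.

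Conversely, assume (1) and (2). Both conditions are symmetric in $U$ and $W$. It is therefore enough to show that every interchange map $\theta_X$ has a section, since the same statement for $W$ and $U$ in the opposite category provides a retraction. Write $K=I\otimes J^{\op}$ and fix $X\colon K\to\cC$ with $\cC$ bicomplete.

We first factor $X$ through a presheaf category. By the dual of (W2), $X$ extends to a continuous $\cV$-functor on the free completion $\iota\colon K\to(\cV^K)^{\op}$. Let $K_1\subset(\cV^K)^{\op}$ be the small full subcategory spanned by the objects of $K$ and the limits $\{U,\iota(-,j)\}$. Put $\cP=\cV^{K_1^{\op}}$, let $G\colon\cP\to\cC$ be the cocontinuous extension of $K_1\to\cC$, and let $X_1$ be the composite $K\to K_1\to\cP$. Then $GX_1\simeq X$. Since the Yoneda embedding of $K_1$ preserves limits, $G$ preserves the limits $\{U,X_1(-,j)\}$.

Let $B=W*X_1\colon I\to\cP$ and $b=\{U,GB\}$, and consider $\Sq(G,X_1)$. Its left side is an equivalence, as we just saw. Its top side is an equivalence, because $G$ is cocontinuous and $U$-limits commute with $W$-colimits in $\cP$ by (1) and (W1). Its bottom side is $\theta_X$ followed by the equivalence $\{U,\sigma_G\}$. So it remains to find a section of its right side
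\[\pi_G\colon G\{U,B\}\longrightarrow b.\]

The restriction $r\colon\cP\to\cV^{K^{\op}}$ preserves weighted limits and colimits, and $rX_1\simeq X_0$. Hence $\Sq(F_0r,X_1)\simeq\Sq(F_0,X_0)$, and this square is a pushout by (1), (2), and Lemma~\ref{lem:identify}. Moreover, we have
\[F_0r\simeq U*_i\Hom_\cP(B(i),-).\]
By the Yoneda lemma, for any $\cV$-functor $F\colon\cP\to\cV$, transformations $F_0r\to F$ correspond to maps $\one\to\{U,FB\}$. The correspondence is given by evaluation at a universal map $u\colon\one\to\{U,F_0rB\}$.

Take $F=\Hom_\cC(b,G-)$. Then $\{U,FB\}\simeq\Hom_\cC(b,b)$, so some transformation $\varphi\colon F_0r\to F$ carries $u$ to $\id_b$. As $\Sq(F_0r,X_1)$ is a pushout, $u$ factors through the pushout of the span in this square. Applying $\varphi$, we find that $\id_b$ factors through the pushout of the span in $\Sq(F,X_1)$. The left side of $\Sq(F,X_1)$ is an equivalence, because $F$ preserves the limits $\{U,X_1(-,j)\}$. Thus $\id_b$ factors through the right side
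\[(\pi_G)_*\colon\Hom_\cC(b,G\{U,B\})\longrightarrow\Hom_\cC(b,b),\]
which gives the required section.
\end{proof}

\subsection{The case of \texorpdfstring{$(\infty,n)$}{(infinity,n)}-categories and of additive categories}\label{sec:infn}

Let $n\geq1$, and let $\cV=\Cat_{(\infty,n-1)}$ with its cartesian product, where $\Cat_{(\infty,0)}$ is the $\infty$-category of spaces. Then $\cV$-categories are $(\infty,n)$-categories. We call a weight $W$ \emph{empty} if all its values are empty, and \emph{contractible} if $W*\one\simeq\one$, where $\one\colon J^{\op}\to\cV$ is the terminal diagram.

\begin{lem}\label{lem:objects}
Every object of a conical colimit in $\Cat_{(\infty,n-1)}$ lies in the essential image of one of the terms. Every object of a weighted colimit $W*Y$ lies in the essential image of $w*Y\colon Y(j)\to W*Y$ for some $j$ and some $w\colon y^j\to W$.
\end{lem}

\begin{proof}
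A colimit cone factors through the full subcategory spanned by the essential images of the terms. The inclusion of this subcategory therefore has a section, which proves the first claim. For fixed $Y$, it follows that the class of weights satisfying the second claim is closed under conical colimits. This class contains the weights $v\times y^j$ with $v\in\cV$, and these generate $\cV^J$ under conical colimits.
\end{proof}

\begin{thm}\label{thm:infn}
Let $\cV=\Cat_{(\infty,n-1)}$. The weights $U$ and $W$ commute universally if and only if one of them is a retract of a representable, or one of them is empty and the other is contractible.
\end{thm}

\begin{proof}
If $W$ is a retract of $y^j$, then $W*-$ is a retract of evaluation at $j$, and so preserves all limits. If $U$ is empty, then $\{U,X\}$ is the constant diagram at the terminal object $1_\cC$, and $\theta_X$ is the map $(W*\one)\otimes1_\cC\to1_\cC$. This is an equivalence for all $\cC$ if $W$ is contractible, and the converse follows by taking $\cC=\cV$.

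By symmetry, it remains to consider non-empty weights $U$ and $W$ that commute universally. By Theorem~\ref{thm:general} and Lemma~\ref{lem:objects}, the identity in $H(U,W)$ comes from $W*_jH(U,y^j)$ or from $U*_iH(y^i,W)$, say from the former. By Lemma~\ref{lem:objects} again, it comes from $H(U,y^j)$ along some $w\colon y^j\to W$. In other words, $U\boxtimes w$ has a section $s$. Choose $i$ and an object $x$ of $U(i)$. Then
\[W\xrightarrow{\ x\times W\ }U(i)\times W\xrightarrow{\ s_i\ }U(i)\times y^j\longrightarrow y^j\]
is a section of $w$.
\end{proof}

\begin{rmk}
The same proof applies to $\cV=\Set$. Two non-trivial finite groups of coprime orders satisfy condition (1) of Theorem~\ref{thm:general} by \cite{BJLS}, and they do not occur in the list. So condition (2) cannot be omitted.
\end{rmk}

In the additive context, the identity may instead be a sum of two terms. Given a connected ordinary category $I$, consider the endomorphisms of the constant diagram $\bZ\colon I\to\Ab$ that factor through a finite sum of representables. They form an ideal of $\bZ$, and we write $d(I)\geq0$ for its generator. For a group, $d(I)$ is its order if it is finite, and $0$ otherwise.

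\begin{prop}
Let $I$ and $J$ be small connected categories. Limits over $I$ commute with colimits over $J^{\op}$ in every bicomplete additive category if and only if $d(I)$ and $d(J)$ are coprime.
\end{prop}

\begin{proof}
Take $\cV=\Ab$ and the constant weights $U$ and $W$, so that $H(U,W)=\bZ$. An integer in the image of $W*_jH(U,y^j)$ factors through $U\boxtimes P$, with $P$ a finite sum of representables. Evaluating at an object of $I$ shows that it is a multiple of $d(J)$. Similarly, the image of $U*_iH(y^i,W)$ consists of multiples of $d(I)$. If the assembly square is a pushout, the two images generate $\bZ$.

Conversely, write $1=a+b$ with $d(I)\mid a$ and $d(J)\mid b$. Factor $a$ as $U\to Q\to U$, with $Q$ a finite sum of representables. The interchange map for $Q$ and $W$ is invertible, and its inverse gives a map $\tau$ with $\tau\theta_X=a$ and $\theta_X\tau=a$. In the same way we get $\tau'$ with $\tau'\theta_X=b$ and $\theta_X\tau'=b$. Then $\tau+\tau'$ is inverse to $\theta_X$.
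\end{proof}

\section{Universal commutation in stable \texorpdfstring{$\infty$}{infinity}-categories}

In this section $\cV=\Mod_R$ for a commutative ring spectrum $R$. When $R$ is the sphere spectrum $\bS$, the bicomplete $\cV$-categories are the locally small bicomplete stable $\infty$-categories. We prove the stable criterion in \S\ref{sec:tails}, and make it explicit for three classes of weights in \S\ref{sec:explicit}.

\subsection{The criterion in terms of tails}\label{sec:tails}

The $\infty$-category $\cV^I$ is stable and compactly generated, and its compact objects form the thick subcategory generated by the representables. The maps $\sigma_F$ and $\pi_F$ are transformations between exact functors of the weight, and they are equivalences for representable weights. Hence limits and colimits with compact weights are preserved by all $\cV$-functors between bicomplete $\cV$-categories. In particular, for $P\in\cV^J$ compact there is a natural equivalence
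\begin{equation}\label{eq:transpose}
\Map(A\boxtimes P,A'\boxtimes M)\simeq\Map(A,A'\otimes\Hom(P,M)),
\end{equation}
and likewise with the two factors exchanged.

We write $\Ind$ for the free completion under small filtered colimits, and $\fcolim$ for a formal filtered colimit. An ind-object is zero exactly when each of its terms maps by zero to some later term.

\begin{defn}
Let $\widehat U=\fcolim_{Q\to U}Q\in\Ind(\cV^I)$, where $Q$ runs over the compact weights with a map to $U$. The \emph{tail} of $U$ is the cofiber
\[\partial U=\mathrm{cofib}(\widehat U\to U)=\fcolim_{Q\to U}U/Q.\]
\end{defn}

\begin{rmk}
Any presentation of $U$ as a filtered colimit of compact weights yields the same ind-objects. The functors $U\mapsto\widehat U$ and $\partial$ are exact, and $\partial$ vanishes on compact weights, so that $\partial(U/Q)\simeq\partial U$. The product $\boxtimes$ extends to ind-objects, and the extension is exact and preserves filtered colimits in each variable. Below, the letters $Q$ and $P$ always denote compact weights on $I$ and $J$.
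\end{rmk}

\begin{notn}
Fix $W$. For $A\in\Ind(\cV^I)$, we set
\[L(A)=\fcolim_{P\to W}\,A\boxtimes(W/P)\in\Ind(\Ind(\cV^{I\otimes J})).\]
Given $X\colon I\otimes J^{\op}\to\cC$, we write $T_X(U)$ for the cofiber of $\theta_X$. Since $W*\{U,X\}\simeq\colim_P\{U,P*X\}$, we have
\begin{equation}\label{eq:defect}
T_X(U)\simeq\colim_{P\to W}\{U,(W/P)*X\}.
\end{equation}
The functor $L$ is exact. The cofiber of $\theta_X$ is exact in each of the two weights, and vanishes if either is compact.
\end{notn}

We need two lemmas, whose proofs are given in \S\ref{sec:auxind}. The first makes the vanishing of $\partial U\boxtimes\partial W$ uniform in one variable. The second transports a nullhomotopy from weights to an arbitrary category.

\begin{lem}\label{lem:uniform}
If $\partial U\boxtimes\partial W\simeq0$, then every $P\to W$ factors through some $P'\to W$ such that the map $\partial U\boxtimes(W/P)\to\partial U\boxtimes(W/P')$ is null in $\Ind(\cV^{I\otimes J})$.
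\end{lem}

\begin{lem}\label{lem:transport}
Let $\varphi\colon U\to U'$ be a map of weights such that $L(\widehat\varphi)$ is null. Then $T_X(\varphi)\colon T_X(U')\to T_X(U)$ is null for every diagram $X$ in a bicomplete $\cV$-category.
\end{lem}

\begin{thm}\label{thm:stable}
Let $\cV=\Mod_R$. The weights $U$ and $W$ commute universally if and only if $\partial U\boxtimes\partial W\simeq0$.
\end{thm}

\begin{proof}
Assume that they commute universally. As $H$ preserves colimits with compact weights in each variable, the assembly square is the filtered colimit over $Q\to U$ and $P\to W$ of the squares with vertices $H(Q,P)$, $H(Q,W)$, $H(U,P)$, $H(U,W)$. Its total cofiber is
\[\colim_{Q,P}\Hom(U\boxtimes W,(U/Q)\boxtimes(W/P)),\]
and this vanishes by Theorem~\ref{thm:general}. So the canonical map $U\boxtimes W\to\partial U\boxtimes\partial W$ is null. The weights $U/Q$ and $W/P$ also commute universally, and they have the same tails as $U$ and $W$. Hence every term $(U/Q)\boxtimes(W/P)$ maps by zero to $\partial U\boxtimes\partial W$, and this ind-object is zero.

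Conversely, assume that $\partial U\boxtimes\partial W\simeq0$. By Lemma~\ref{lem:uniform} with the roles of the weights exchanged, there is a quotient $\varphi\colon U\to U'=U/Q$ such that $\varphi\boxtimes\partial W$ is null. The map $L(\varphi)$ is the image of $\varphi\boxtimes\partial W$ under the functor obtained by applying $\Ind$ to the inclusion $\cV^{I\otimes J}\to\Ind(\cV^{I\otimes J})$, so it is null as well. Next, Lemma~\ref{lem:uniform} says that $L(\partial U)\simeq0$, and hence $L(\partial U')\simeq0$. Therefore $L(\widehat U)\to L(U)$ and $L(\widehat{U'})\to L(U')$ are equivalences, and $L(\widehat\varphi)$ is null.

By Lemma~\ref{lem:transport}, the map $T_X(\varphi)$ is null for every $X$. It is also an equivalence, because $T_X(Q)\simeq0$. Thus $T_X(U)\simeq0$.
\end{proof}

\subsection{Fields, countable weights, and shapes of finite type}\label{sec:explicit}

Recall that a map of weights is \emph{phantom} if its composite with every map from a compact weight is null. The following lemma is proved in \S\ref{sec:auxind}.

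\begin{lem}\label{lem:phantom}
Suppose that every $P\to W$ factors through some $P'\to W$ such that $W/P\to W/P'$ is phantom. Then $W$ is compact.
\end{lem}

\begin{prop}\label{prop:field}
Let $\cV=\Mod_k$ for a field $k$. The weights $U$ and $W$ commute universally if and only if one of them is compact.
\end{prop}

\begin{proof}
Compact weights commute with all weights. Suppose that $U$ and $W$ commute universally and that $U$ is not compact, so that no quotient map $U\to U/Q$ is null. Given $P\to W$, Theorem~\ref{thm:stable} provides quotients $\varphi\colon U\to U/Q$ and $\psi\colon W/P\to W/P'$ with $\varphi\boxtimes\psi$ null. Let $b\colon P''\to W/P$ be a map from a compact weight. By \eqref{eq:transpose}, the map
\[\varphi\otimes\psi b\colon U\longrightarrow(U/Q)\otimes\Hom(P'',W/P')\]
is null. If $\psi b$ were non-zero, the corresponding map $k\to\Hom(P'',W/P')$ would have a retraction, and $\varphi$ would be null. So $\psi$ is phantom, and $W$ is compact by Lemma~\ref{lem:phantom}.
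\end{proof}

We call a weight \emph{countable} if it is a sequential colimit of compact weights. An example is the constant weight on an $\infty$-category presented by a countable simplicial set. For such weights the base detects universal commutation.

\begin{prop}\label{prop:countable}
Let $U$ and $W$ be countable. If $U$-limits commute with $W$-colimits in $\Mod_R$, then $U$ and $W$ commute universally. In particular, $W$-limits then commute with $U$-colimits in $\Mod_R$.
\end{prop}

\begin{proof}
Write $U=\colim_kU_k$ and $W=\colim_kW_k$ with compact terms, and let $\varphi_k\colon U\to U/U_k$ and $\psi_k\colon W\to W/W_k$ be the quotient maps. We claim that $\varphi_k\boxtimes\psi_k$ is phantom for some $k$.

If not, then for each $k$ there is a term $P_k$ of the sequence $(W_m)$, with structure map $b_k\colon P_k\to W$, such that $\varphi_k\boxtimes\psi_kb_k$ is non-zero. Define $X\colon I\otimes J^{\op}\to\Mod_R$ by
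\[X(i,j)=\bigoplus_k(U/U_k)(i)\otimes\Hom(P_k,y^j),\qquad\text{so that}\qquad M*X\simeq\bigoplus_k(U/U_k)\otimes\Hom(P_k,M).\]
The products $\prod_kU_n/U_{\min(k,n)}$ have finitely many non-zero factors. So the colimit over $n$ of the diagonal maps from $U_n$ to these products is a map $U\to\bigoplus_kU/U_k$ with components $\varphi_k$. Combining it with the $b_k$, we get a map $x\colon U\to W*X$ with components $\varphi_k\otimes b_k$. By the hypothesis and \eqref{eq:defect}, $x$ becomes null in $(W/W_m)*X$ for some $m$. Its $m$-th component is then null, and corresponds to $\varphi_m\boxtimes\psi_mb_m$ under \eqref{eq:transpose}. This contradiction proves the claim.

The claim applies equally to $U/U_k$ and $W/W_k$. So every term of the sequence $(U/U_k)\boxtimes(W/W_k)$ maps to a later term by a composite of two phantom maps. Such a composite is null. Indeed, its source is a sequential colimit of compact objects, so the first map factors through a sum of compact objects by the telescope cofiber sequence, and the second map vanishes on this sum. Hence $\partial U\boxtimes\partial W\simeq0$, and Theorem~\ref{thm:stable} applies.
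\end{proof}

\begin{rmk}
Countable products commute with $\omega_1$-indexed colimits in $\Sp$. Over a field neither of the two constant weights is compact, since compact weights on these shapes have finite and bounded support, respectively. By Proposition~\ref{prop:field}, this commutation fails in some bicomplete stable $\infty$-category. So Proposition~\ref{prop:countable} does not extend to arbitrary weights.
\end{rmk}

Recall that an ordinary small category $I$ is of \emph{type $\mathrm{FP}_\infty$} if the constant diagram $\bZ\colon I\to\Ab$ has a resolution by finite sums of representables. All finite categories are of this type. We write $H^*(I;-)$ for the derived functors of $\lim_I$. For a field $k$, we let $\cd_kI$ be the supremum of the $d$ such that $H^d(I;M)\neq0$ for some diagram $M$ of $k$-vector spaces.

\begin{cor}
Let $I$ and $J$ be categories of type $\mathrm{FP}_\infty$. Limits over $I$ commute with colimits over $J^{\op}$ in every bicomplete stable $\infty$-category if and only if, for every prime field $k$, at least one of $\cd_kI$ and $\cd_kJ$ is less than $\infty$.
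\end{cor}

\begin{proof}
If the constant weight $k$ on $I$ is compact, then $\cd_kI<\infty$. So the condition is necessary by Proposition~\ref{prop:field}.

Conversely, assume the condition. By symmetry we may suppose that $\cd_\bQ I\leq d$. Let $K$ be the $(d+1)$-st syzygy in a resolution of $\bZ$ as above. Every class in $H^{d+1}(I;M)$ is the image of the canonical class in $H^{d+1}(I;K)$ under some map $K\to M$. The canonical class is torsion, since $H^{d+1}(I;K)\otimes\bQ\cong H^{d+1}(I;K\otimes\bQ)=0$. By dimension shifting, some integer $a\geq1$ annihilates the functors $H^i(I;-)$ for all large $i$. Choose $a$ minimal with this property. If $\cd_{\bF_p}I<\infty$, then $p$ acts invertibly on $H^i(I;-)$ for large $i$, so $p\nmid a$. Hence $\cd_{\bF_p}J<\infty$ for every prime $p\mid a$.

Let $U$ and $W$ be the constant weights at $\bS$. We can write $U=\colim_nU_n$, where $U_n$ is obtained from $U_{n-1}$ by attaching finitely many cells $\Sigma^ny^i$ and $U/U_n$ is $(n+1)$-connective. Indeed, by the Hurewicz theorem $\pi_n(U/U_{n-1})$ is an $n$-th syzygy of $\bZ$, which is finitely generated by Schanuel's lemma. We write $W=\colim_nW_n$ in the same way.

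Let $N\in\Sp^I$ be $(m+1)$-connective, with $H^i(I;\pi_*N)=0$ for $i>e$. The Postnikov tower of $N$ shows that $\Hom(U,N)$ is $(m+1-e)$-connective. Since $\Hom(U_n,N)$ is $(m+1-n)$-connective,
\begin{equation}\label{eq:conn}
\Hom(U/U_n,N)\text{ is }(m-\max(e,n))\text{-connective.}
\end{equation}
Taking $N=(U/U_m)[1/a]$ with $m$ large, we obtain $\partial U\otimes\bS[1/a]\simeq0$.

Now let $E$ be the cofiber of $\bS\to\bS[1/a]$. Then
\[\Hom((W/W_n)\otimes E,(W/W_m)\otimes E)\simeq{\lim}_r\Hom(W/W_n,(W/W_m)\otimes\bS/a^r).\]
The homotopy diagrams of $(W/W_m)\otimes\bS/a^r$ have finite filtrations by diagrams of $\bF_p$-vector spaces with $p\mid a$. So the analogue of \eqref{eq:conn} for $J$ applies with $e$ independent of $m$ and $r$, and the displayed spectrum has vanishing $\pi_0$ for large $m$. Hence $\partial W\otimes E\simeq0$. The cofiber sequence $\bS\to\bS[1/a]\to E$ gives $\partial U\boxtimes\partial W\simeq0$, and Theorem~\ref{thm:stable} concludes the proof.
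\end{proof}

\section{Self-commutation in a single category}

The base $\cV$ is again arbitrary. In \S\ref{sec:exchange} we state a general fact about exchange maps, and in \S\ref{sec:self} we apply it to weighted limits.

\subsection{Exchange maps}\label{sec:exchange}

Let $\cM$ be a symmetric monoidal $\infty$-category, and let $D$ be a functor from $\cM$ to large $\infty$-categories. Assume that $g_!\coloneqq D(g)$ has a right adjoint $g^*$ for every morphism $g$. No compatibility between $D$ and the tensor product is required.

\begin{notn}
Two morphisms $g\colon M\to N$ and $h\colon A\to B$ of $\cM$ determine a commutative square with diagonal $h\otimes g$. The mate of its image under $D$ is the \emph{exchange map}
\[\theta(g,h)\colon(A\otimes g)_!(h\otimes M)^*\longrightarrow(h\otimes N)^*(B\otimes g)_!.\]
\end{notn}

The following is proved in \S\ref{sec:auxmates}.

\begin{prop}\label{prop:exchange}
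Let $B\in\cM$ be dualizable, and let $f\colon\one\to B$ be a morphism with transpose $w\colon B^\vee\to\one$. If $\theta(w\otimes M,f)$ is invertible for every object $M$, then $\theta(g,f)$ is invertible for every morphism $g$.
\end{prop}

\subsection{Self-commutation implies commutation with all colimits}\label{sec:self}

\begin{thm}\label{thm:self}
Given a weight $W$ and a bicomplete $\cV$-category $\cC$, the following are equivalent:
\begin{enumerate}[leftmargin=*]
\item $W$-limits commute with $W$-colimits in $\cC$;
\item $W$-limits commute with all weighted colimits in $\cC$;
\item all weighted limits commute with $W$-colimits in $\cC$.
\end{enumerate}
\end{thm}

\begin{proof}
Each of (2) and (3) implies (1). By Remark~\ref{rmk:dual}, passing to $\cC^{\op}$ preserves (1) and exchanges (2) and (3). So it is enough to deduce (2) from (1).

Let $\cM$ be the full subcategory of presentable $\cV$-modules spanned by the $\cV^I$. By (W3), it is symmetric monoidal and all its objects are dualizable. Let $D(M)$ be the $\infty$-category of cocontinuous $\cV$-functors $M^\vee\to\cC$, so that $D(\cV^I)\simeq\cC^I$ by (W2). A morphism $g\colon\cV^I\to\cV^K$ corresponds to a $\cV$-functor $G\colon I^{\op}\otimes K\to\cV$, and $g_!$ and its right adjoint are given by
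\[(g_!Y)(k)=G(-,k)*Y\qquad\text{and}\qquad(g^*Z)(i)=\{G(i,-),Z\}.\]

Let $f\colon\cV\to\cV^J$ classify $W$. Then $f^*=\{W,-\}$, and the transpose of $f$ is $w=W*-\colon\cV^{J^{\op}}\to\cV$. For any weight $U$ and $g=U*-\colon\cV^{I^{\op}}\to\cV$, the exchange map $\theta(g,f)$ is the mate of the equivalence expressing that $f_!$ preserves $U$-colimits. It is therefore the interchange map $U*\{W,-\}\to\{W,U*-\}$. In the same way, $\theta(w\otimes\cV^I,f)$ is the interchange map for $W$-limits and $W$-colimits in $\cC^I$, which is invertible by (1) and (W1). Now (2) follows from Proposition~\ref{prop:exchange}.
\end{proof}

For constant weights, this gives the characterization of relative stability asked for in the introduction.

\begin{cor}
Let $\cC$ be a locally small bicomplete $\infty$-category, and let $K$ be a small $\infty$-category. Then $\colim_K\colon\cC^K\to\cC$ preserves all small limits if and only if it preserves limits over $K^{\op}$. \qed
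\end{cor}

\section{Auxiliary results}

It remains to supply the postponed proofs. The two lemmas on squares are treated in \S\ref{sec:auxsquares}, the three lemmas on stable weights in \S\ref{sec:auxind}, and the statement on exchange maps in \S\ref{sec:auxmates}.

\subsection{Comma categories and the assembly square}\label{sec:auxsquares}

The pushout condition comes from testing commutation in a comma category.

\begin{proof}[Proof of Lemma~\ref{lem:comma}]
Let $\cE=\cA\times_\cV\cV^{[1]}$ be the $\cV$-category of triples $(a,v,Fa\to v)$, and let $G\colon\cE\to\cV^{[1]}$ be the projection. Its hom objects are
\[\Hom_\cE((a,v),(a',v'))\simeq\Hom_\cA(a,a')\times_{\Hom(Fa,v')}\Hom(v,v').\]
This formula shows that $\cE$ is bicomplete. For any weight $M$, the limit of a diagram $(a_\bullet,v_\bullet)$ is the pair $(\{M,a_\bullet\},\{M,v_\bullet\})$, with structure map
\[F\{M,a_\bullet\}\xrightarrow{\ \pi_F\ }\{M,Fa_\bullet\}\longrightarrow\{M,v_\bullet\}.\]
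The colimit of a diagram $(a_\bullet,v_\bullet)$ is the pair $(M*a_\bullet,v)$, where $v$ is the pushout
\[
\begin{tikzcd}
M*Fa_\bullet\ar[r,"\sigma_F"]\ar[d]&F(M*a_\bullet)\ar[d]\\
M*v_\bullet\ar[r]&v.
\end{tikzcd}
\]
Regarded as a morphism of $\cV^{[1]}$, this square is $\sigma_G$. Thus every comparison map $\sigma_G$ is a pushout square in $\cV$.

The $\cV$-functor $s\colon\cA\to\cE$ given by $s(a)=(a,Fa,\id)$ is left adjoint to the projection, so it preserves weighted colimits. By the description of limits, the composite
\[\cA^I\xrightarrow{\ s\ }\cE^I\xrightarrow{\ \{U,-\}\ }\cE\xrightarrow{\ G\ }\cV^{[1]}\]
classifies the transformation $\pi_F$. Hence its comparison map $\sigma$ at $X$ is $\Sq(F,X)$. The first two functors preserve $W$-colimits, the second by hypothesis. So $\Sq(F,X)$ is equivalent to a comparison map $\sigma_G$, and is a pushout.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:identify}]
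For $M\in\cV^J$, let $X_M\colon I\to\cV^{I^{\op}\otimes J}$ be given by $X_M(i)=I(-,i)\boxtimes M$. The $\cV$-functor $M\mapsto X_M$ is cocontinuous, and restricts to $X_0$ on representables. So $\Sq(F_0,X_0)$ is the naturality square of $\sigma$, at the colimit $W\simeq W*y$, for the transformation
\[\pi_{F_0}\colon F_0\{U,X_M\}\longrightarrow\{U,F_0X_M\}\]
of $\cV$-functors of $M$. The assembly square arises in the same way from the transformation
\[\sigma_{H(-,M)}\colon U*_{i'}H(y^{i'},M)\longrightarrow H(U,M).\]
It is enough to identify these two transformations.

Put $Z(i',i,j)=I(i',i)\otimes M(j)$, and let subscripts indicate the variable of each (co)limit. Since $F_0$ is a limit followed by a colimit, $\pi_{F_0}$ is the composite
\[U*_{i'}\{W,\{U,Z\}_i\}_j\simeq U*_{i'}\{U,\{W,Z\}_j\}_i\xrightarrow{\ \sigma_{\{U,-\}}\ }\{U,U*_{i'}\{W,Z\}_j\}_i.\]
By hypothesis, $\{U,\sigma_{\{W,-\}}\}$ is an equivalence from the target to $\{U,\{W,U*_{i'}Z\}_j\}_i$. After composing with it, we obtain the map $\sigma$ for the composite functor $\{U,\{W,-\}\}\simeq\Hom(U\boxtimes W,-)$. As $Z(i',-,-)=y^{i'}\boxtimes M$, this is $\sigma_{H(-,M)}$. All these identifications are $\cV$-natural in $M$.
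\end{proof}

\subsection{Ind-objects and phantom maps}\label{sec:auxind}

Here $\cV=\Mod_R$.

\begin{proof}[Proof of Lemma~\ref{lem:uniform}]
Replacing $W$ by $W/P$, we may assume that $P=0$. Put $Z=U\boxtimes W$. The external product of two compact weights is compact, so $\widehat Z\simeq\widehat U\boxtimes\widehat W$. Taking vertical cofibers in
\[
\begin{tikzcd}
\widehat U\boxtimes\widehat W\ar[r,equal]\ar[d]&\widehat U\boxtimes\widehat W\ar[r]\ar[d]&\widehat U\boxtimes W\ar[d]\\
U\boxtimes\widehat W\ar[r]&U\boxtimes W\ar[r,equal]&U\boxtimes W
\end{tikzcd}
\]
gives maps $\partial U\boxtimes\widehat W\to\partial Z\to\partial U\boxtimes W$. Their composite has cofiber $\partial U\boxtimes\partial W\simeq0$, so it is an equivalence. Hence $\partial U\boxtimes W$ is a retract of $\partial Z$.

For $P'\to W$, let $N_{P'}=\partial U\boxtimes(W/P')$. The actual colimit of this ind-object in $\cV^{I\otimes J}$ is zero, because $\colim_QU/Q\simeq0$. So the mapping spectrum from any compact weight to $N_{P'}$ vanishes, and therefore so does the one from $\widehat Z$. It follows that
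\[\colim_{P'}\Map(\partial Z,N_{P'})\simeq\colim_{P'}\Map(Z,N_{P'})\simeq\Map(Z,\partial U\boxtimes\partial W)\simeq *.\]
The retract $\colim_{P'}\Map(\partial U\boxtimes W,N_{P'})$ of this space is contractible too. Thus the identity of $\partial U\boxtimes W=N_0$ becomes null in some $N_{P'}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transport}]
For compact $Q,Q'\in\cV^I$ and arbitrary $M,M'\in\cV^J$, we define a map of pointed spaces
\[\kappa\colon\Map(Q\boxtimes M,Q'\boxtimes M')\longrightarrow\Map_\cC(\{Q',M*X\},\{Q,M'*X\}).\]
By \eqref{eq:transpose}, the source is $\Map(M,\Hom(Q,Q')\otimes M')$. We apply the $\cV$-functor $\{Q',-*X\}$, which preserves tensors because $Q'$ is compact, and then compose with the action map
\[\Hom(Q,Q')\otimes\{Q',M'*X\}\longrightarrow\{Q,M'*X\}.\]
The map $\kappa$ is natural in its four variables. By construction, its restriction along $\boxtimes$ to the product $\Map(Q,Q')\times\Map(M,M')$ is naturally the action on morphisms of the functor $(Q,M)\mapsto\{Q,M*X\}$.

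Take $M=W/P$ and $M'=W/P'$, and apply
\[\lim_{P\to W}\ \colim_{P'\to W}\ \lim_{Q\to U}\ \colim_{Q'\to U'}.\]
The source of $\kappa$ becomes $\Map(L(\widehat U),L(\widehat{U'}))$. The target becomes the space of maps $\widetilde T(U')\to\widetilde T(U)$ in $\Ind(\Pro(\cC))$, where $\widetilde T(U)$ is the formal colimit over $P\to W$ of the formal limit over $Q\to U$ of $\{Q,(W/P)*X\}$. By the description of the restriction of $\kappa$, the image of $L(\widehat\varphi)$ is the map $\widetilde T(\varphi)$ induced by $\varphi$. So $\widetilde T(\varphi)$ is null. By \eqref{eq:defect}, the functor $\Ind(\Pro(\cC))\to\cC$ that takes actual limits and then colimits sends it to $T_X(\varphi)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:phantom}]
Choose $p_1\colon P_1\to W$ such that $W\to W/P_1$ is phantom. Then choose a factorization of $p_1$ as $P_1\xrightarrow{i}P_2\xrightarrow{p_2}W$ such that $W/P_1\to W/P_2$ is phantom. We work in the homotopy category, and let $K$ be a compact weight. Every map $K\to W$ lifts along $p_1$. If $x\colon K\to P_1$ satisfies $p_1x=0$, then $x$ factors through $\Sigma^{-1}(W/P_1)$, and so $ix=0$.

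Choose $r\colon P_2\to P_1$ with $p_1r=p_2$, and put $e=ri$. Then $p_1e=p_1$, and $p_1x=0$ implies $ex=0$. Taking $x=1-e$ shows that $e$ is idempotent. It splits, since $\cV^J$ has countable sums, and its image $P$ is compact. The two properties of $e$ say that $P\to W$ induces a surjection and an injection on homotopy classes of maps from every compact $K$. Hence $P\simeq W$.
\end{proof}

\subsection{Exchange maps and a second adjunction}\label{sec:auxmates}

We use two properties of mates from \cite[\S2]{KellyStreet}. First, they are compatible with pasting. Second, taking mates twice in an invertible square of left adjoints gives the canonical isomorphism between the composites of their right adjoints.

Let $\cK$ be the following $2$-category. Its objects are the pseudofunctors from the homotopy $(2,1)$-category of $\cM$ to the homotopy $2$-category of large $\infty$-categories. Its $1$-cells are the lax transformations $G$, with structure cells $\sigma^G_g\colon g_!G\to Gg_!$, and its $2$-cells are the modifications. We begin by observing that one triangle identity is enough to make a lax transformation pseudonatural.

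\begin{lem}\label{lem:triangle}
Let $R$ and $S$ be $1$-cells of $\cK$ in opposite directions, with $2$-cells $\eta\colon\id\to SR$ and $\varepsilon\colon RS\to\id$. If $t=\varepsilon R\circ R\eta$ is invertible, then every $\sigma^R_g$ is invertible.
\end{lem}

\begin{proof}
Let $\rho$ be the composite
\[Rg_!\xrightarrow{\ Rg_!\eta\ }Rg_!SR\xrightarrow{\ R\sigma^S_gR\ }RSg_!R\xrightarrow{\ \varepsilon g_!R\ }g_!R.\]
The interchange law, and the fact that $\eta$ and $\varepsilon$ are modifications, give
\begin{align*}
\sigma^R_g\circ\rho&=\varepsilon Rg_!\circ R(\sigma_g^{SR}\circ g_!\eta)=\varepsilon Rg_!\circ R\eta g_!=tg_!,\\
\rho\circ\sigma^R_g&=(\varepsilon g_!\circ\sigma^{RS}_g)R\circ g_!R\eta=g_!\varepsilon R\circ g_!R\eta=g_!t.
\end{align*}
Both composites are invertible, and hence so is $\sigma_g^R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exchange}]
For $A\in\cM$, let $D\langle A\rangle=D(A\otimes-)\in\cK$. A morphism $h\colon A\to A'$ induces a pseudonatural transformation $h_!\colon D\langle A\rangle\to D\langle A'\rangle$. By the compatibility of mates with pasting, the right adjoints of its components form a right adjoint $h^*$ in $\cK$, with structure cells $\theta(g,h)$. So it is enough to verify the hypothesis of Lemma~\ref{lem:triangle} for $R=f^*$.

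We work with the tensor factors $B_1\otimes B^\vee\otimes B_2$, where $B_1$ and $B_2$ are copies of $B$, and we omit identity factors from the notation. Let $c\colon\one\to B_1\otimes B^\vee$ be the coevaluation, let $e\colon B^\vee\otimes B_2\to\one$ be the evaluation, and let $f_r\colon\one\to B_r$ be $f$. Then $w=ef_2$. The triangle identity $ec\simeq\id_B$ gives an equivalence
\[\zeta\colon wc=ef_2c\simeq ecf_2\simeq f_1.\]
We use the following $2$-cells of $\cK$:
\begin{itemize}[leftmargin=*]
\item the mate $\nu\colon c^*\to f_1^*w_!$ of $\zeta$;
\item the exchange maps $\theta_r\colon w_!f_r^*\to f_r^*w_!$, which are invertible by hypothesis;
\item the canonical isomorphisms $\chi$ that commute the right adjoints of morphisms acting on disjoint tensor factors.
\end{itemize}
Let $S=w_!e^*\colon D\langle\one\rangle\to D\langle B^\vee\otimes B_2\rangle\to D\langle B_2\rangle$, and define
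\begin{align*}
\eta&\colon\ \id\cong c^*e^*\xrightarrow{\ \nu\ }f_1^*w_!e^*\xrightarrow{\ \theta_1^{-1}\ }w_!f_1^*e^*\xrightarrow{\ \chi\ }w_!e^*f_1^*=SR,\\
\varepsilon&\colon\ RS=f_2^*w_!e^*\xrightarrow{\ \theta_2^{-1}\ }w_!f_2^*e^*\cong w_!w^*\longrightarrow\id,
\end{align*}
where the last arrow is the counit. Consider the following diagram of $1$-cells $D\langle B_1\rangle\to D\langle\one\rangle$, whose top row gives $R\eta$.
\[
\begin{tikzcd}[column sep=large]
f_2^*c^*e^*\ar[r,"\nu"]&f_2^*f_1^*w_!e^*&f_2^*w_!f_1^*e^*\ar[l,"\theta_1"']\ar[r,"\chi"]&f_2^*w_!e^*f_1^*\\
c^*f_2^*e^*\ar[r,"\nu"']\ar[u,"\chi"]&f_1^*w_!f_2^*e^*\ar[u,"\chi\circ\theta_2"]&w_!f_1^*f_2^*e^*\ar[l,"\theta_1"]\ar[r,"\chi"']\ar[u,"\theta_2\circ\chi"']&w_!f_2^*e^*f_1^*\ar[u,"\theta_2"']
\end{tikzcd}
\]
The left square commutes, because its two composites are the mates of the two halves of the commutative cube in $\cM$ obtained by tensoring the square $\zeta$ with $f_2$. The middle square commutes for the same reason, applied to the cube $f_1\otimes w\otimes f_2$. The right square commutes by the interchange law, since its bottom side moves $f_1^*$ past $f_2^*$ and then past $e^*$.

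Identify $f_2^*e^*$ with $w^*$. The diagram shows that, up to an isomorphism of its source, $t=\varepsilon R\circ R\eta$ is the composite
\[c^*w^*\xrightarrow{\ \nu\ }f_1^*w_!w^*\xrightarrow{\ \theta_1^{-1}\ }w_!f_1^*w^*\xrightarrow{\ \chi\ }w_!w^*f_1^*\longrightarrow f_1^*.\]
The isomorphism $\chi\colon f_1^*w^*\to w^*f_1^*$ is the mate of $\theta_1$. So the last three arrows compose to $f_1^*$ applied to the counit of $w_!\dashv w^*$. The whole composite is therefore the mate of $\nu$, which is the isomorphism $c^*w^*\cong f_1^*$ induced by $\zeta$. Hence $t$ is invertible.
\end{proof}

\end{document}
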